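\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\optFNR}{\mathsf{FNR}^*}
\newcommand{\optmFNR}{\mathsf{mFNR}^*}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hb}{h_{\mathrm b}}

\begin{document}

\title{Large-scale Multiple Testing under Dependence:\\
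Computational Limits of False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nie and Wu found the optimal tradeoff between the false discovery rate (FDR) and the false non-discovery rate (FNR) for independent test statistics, and asked for its counterpart under strong dependence. We show that for Gaussian statistics with a known correlation matrix this tradeoff can be neither attained nor evaluated in polynomial time, under standard average-case assumptions. If noisy 3XOR is pseudorandom, then at every signal strength there are correlation matrices with bounded condition number and sparse inverse for which the Bayes oracle has arbitrarily small FDR and FNR, while polynomial-time rules gain arbitrarily little from the dependence. If the condition number may diverge, however slowly, the optimal tradeoff of polynomial-time rules is exactly the one for independent data. The Benjamini--Hochberg procedure is then optimal among polynomial-time rules that control the false discovery proportion with high probability, although the oracle misclassifies a vanishing fraction of the hypotheses. These matrices have the least total correlation that such an oracle requires. Under the Learning With Errors assumption we also show that matrices with an asymptotically errorless oracle cannot be distinguished from matrices whose dependence is useless to every rule.
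\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and problem formulation}

Correlation among test statistics is often treated as a threat to the control of the false discovery rate \cite{BH95,BY01}. When it is known, it is also a source of power, because each statistic carries information about the noise in the others \cite{HJ10,XCML11,HR21}. This paper asks how much of that power a feasible procedure can collect.

We work in the Gaussian two-group model. Fix $\mu>0$ and $\pi_1=1-\pi_0\in(0,1)$. The labels $\theta_1,\dots,\theta_n$ are iid $\Bern(\pi_1)$, with $\theta_i=0$ for a null, and
\begin{equation}\label{eq:model}
X\mid\theta\sim\calN(\mu\theta,\Sigma),
\end{equation}
where $\Sigma$ is a positive definite correlation matrix. The parameters $\mu,\pi_1,\Sigma$ are known. A possibly randomized rule $\delta\in\{0,1\}^n$ makes $R=\sum_i\delta_i$ discoveries, of which $V=\sum_i\delta_i(1-\theta_i)$ are false. Its $\FDR$ and $\FNR$ are the expectations of
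\[
\FDP=\frac{V}{1\vee R},\qquad
\FNP=\frac{\sum_i(1-\delta_i)\theta_i}{1\vee(n-R)} .
\]
Following Genovese and Wasserman \cite{GW02}, the object of interest is
\begin{equation}\label{eq:opt}
\optFNR_\Sigma(\alpha)\triangleq\inf\{\FNR(\delta):\FDR(\delta)\le\alpha\}.
\end{equation}

Nie and Wu \cite{NW23} solved \eqref{eq:opt} asymptotically for $\Sigma=I$. Let $w(x)=\Prob(\theta_1=0\mid X_1=x)$ be the local false discovery rate and let $G$ be the distribution function of $W=w(X_1)$. Define
\[
\Lambda(u)=\int_0^uG^{-1}(t)\,dt,\qquad
a(u)=\frac{\Lambda(u)}{u},\qquad
b(u)=\frac{\pi_1-u+\Lambda(u)}{1-u}.
\]
Rejecting the fraction $u$ of hypotheses with the smallest $w(X_i)$ produces about $n\Lambda(u)$ false discoveries, with $\FDP\approx a(u)$ and $\FNP\approx b(u)$. Since $W$ has a positive density on $(0,1)$, both functions extend continuously to $[0,1]$; $a$ increases strictly from $0$ to $\pi_0$, and $b$ decreases strictly from $\pi_1$ to $0$. Put $\optmFNR(a(u))=b(u)$, extend this function by zero beyond $\pi_0$, and let $\optFNR$ be its greatest convex minorant. Both curves are continuous, and positive on $[0,\pi_0)$.

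By \cite[Theorem 1]{NW23}, $\optFNR_I(\alpha)\to\optFNR(\alpha)$, and the limit is attained by randomizing between two thresholds. By \cite[Theorem 2]{NW23}, the limit is $\optmFNR(\alpha)$ if the FDP must be at most $\alpha$ with high probability. Nie and Wu extended both results to $\|\Sigma-I\|\to0$, where $\|\cdot\|$ is the spectral norm, and left strong dependence as an open problem.

Their solution consists of a curve that is easy to evaluate and a rule that is easy to run. We show that neither has a counterpart for general $\Sigma$, and that both fail by the largest possible margin.

\subsection{Efficient rules and hardness assumptions}

For any $\Sigma$ the optimal rule thresholds the posterior probabilities $\Prob(\theta_i=0\mid X)$ \cite{HR21}, which are sums over $2^n$ label vectors. They can be computed for small blocks and for equicorrelation \cite{HR21}, as they can for hidden Markov labels \cite{SC09}. In other cases they are approximated from one coordinate or a few neighboring ones \cite{XCML11,KHR22}. Our lower bounds apply to every polynomial-time approximation of this or any other kind.

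We call a rule or a test \emph{efficient} if it is computed by randomized circuits of polynomial size. A rule receives $X$ and a description of $\Sigma$. Real numbers are read to polynomially many bits. Our reductions can be carried out to exponentially small error, which we ignore as is customary. The \emph{advantage} of a test between two distributions is the absolute difference of its acceptance probabilities, and the distributions are \emph{indistinguishable} if every efficient test has advantage $o(1)$.

Posterior probabilities can be approximated efficiently if $\mathsf{NP}\subseteq\mathsf{P/poly}$ \cite{Sto83}, so an unconditional lower bound is out of reach. Each of our two theorems uses one of the following assumptions.

\begin{assumption}[Noisy 3XOR]\label{as:xor}
Fix any $C\ge1$ and $\eta\in(0,1/2)$. Let $s$ be uniform on $\{0,1\}^N$. An equation consists of independent uniform indices $i_1,i_2,i_3\in[N]$ and the bit $s_{i_1}\oplus s_{i_2}\oplus s_{i_3}\oplus e$, with a fresh $e\sim\Bern(\eta)$. Then $\lfloor CN\rfloor$ equations are indistinguishable from the same indices accompanied by independent uniform bits.
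\end{assumption}

This assumption, also called sparse LPN, goes back to Feige \cite{Fei02} and Alekhnovich \cite{Ale03}; see \cite{BBTV24} for its uses. We draw the indices with replacement, which affects $O(1)$ equations in expectation. Known polynomial-time tests need about $N^{3/2}$ equations, in agreement with sum-of-squares lower bounds \cite{KMOW17}.

\begin{assumption}[Learning With Errors]\label{as:lwe}
Fix any $c\ge2$ and primes $q\in[r^c,2r^c]$. Let $s$ be uniform on $\mathbb Z_q^r$. A sample is $(u,\langle u,s\rangle+e \bmod q)$, with $u$ uniform on $\mathbb Z_q^r$ and $e$ a rounded $\calN(0,r)$ variable. Every efficient test has advantage $r^{-\omega(1)}$ between polynomially many samples and uniform ones.
\end{assumption}

This follows from the worst-case quantum hardness of approximating standard lattice problems within polynomial factors \cite{Reg09}.

Earlier hardness results for Gaussian linear models do not cover \eqref{eq:model}. Those for multiuser detection \cite{Ver89}, sparse regression \cite{ZWJ14} and posterior sampling \cite{BrH24} do not concern typical data from an iid prior. The cryptographic lower bound of \cite{GJP24} places a one-way function in the prior. The closest work is that of Gupte, Vafa and Vaikuntanathan \cite{GVV24}, who derive average-case hardness of sparse regression from lattice problems, for designs that are either ill-conditioned or leave the signal unidentifiable. El Alaoui and Montanari \cite{EM21} exhibit gaps for local algorithms on sparse random graphs. To our knowledge, no gap against all efficient rules was known for the FDR--FNR tradeoff in \eqref{eq:model}.

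\subsection{Main results}

We measure what a rule extracts from the dependence by
\[
\Gain_\Sigma(\delta)\triangleq\E\big[(\Lambda(R/n)-V/n)_+\big].
\]
This is the number of false discoveries, per hypothesis, that it saves over the marginal rule with the same number of rejections. A rule with small gain obeys both tradeoffs for independent data, up to a small error and at all levels at once (Lemma~\ref{lmm:gain}). Two more quantities enter, the total correlation per coordinate and the uncertainty about a label given its own statistic:
\[
\sT(\Sigma)\triangleq-\frac1{2n}\log\det\Sigma,\qquad
\sH\triangleq H(\theta_1\mid X_1).
\]
Logarithms are natural, and $\hb$ denotes the binary entropy function.

\begin{theorem}[The optimal tradeoff cannot be attained]\label{thm:main}
For every $\mu$, $\pi_1$ and $\epsilon>0$ there is a constant $\kappa$ with the following property. For all large $n$ there is a random correlation matrix $\Sigma$, samplable in polynomial time, such that always
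\begin{equation}\label{eq:props}
\kappa^{-1}I\preceq\Sigma\preceq(1+\epsilon)I,\qquad \sT(\Sigma)\le\sH+\epsilon,
\end{equation}
and each row of $\Sigma^{-1}$ has at most $\kappa$ nonzero entries. Moreover:
\begin{itemize}
\item[(a)] Some rule satisfies $\limsup_{n}\E_\Sigma[\FDR+\FNR]\le\epsilon$.
\item[(b)] Under Assumption~\ref{as:xor}, every efficient rule satisfies $\limsup_n\E_\Sigma[\Gain_\Sigma(\delta)]\le\epsilon$.
\end{itemize}
\end{theorem}

The noise in Theorem~\ref{thm:main} is a well-conditioned Gaussian Markov random field of bounded degree. Its correlations are small: $\Sigma^2\preceq(1+\epsilon)\Sigma$ gives $\sum_{j\ne i}\Sigma_{ij}^2\le\epsilon$ for every $i$. The signal may be as weak as we like. Letting $\epsilon$ vanish slowly, we obtain the exact tradeoff of efficient rules.

\begin{corollary}\label{cor:exact}
Let $\kappa_n\to\infty$. Under Assumption~\ref{as:xor} there are random correlation matrices $\Sigma_n$, with $\|\Sigma_n\|\to1$ and condition number eventually at most $\kappa_n$, for which the following holds. For each $\alpha\in(0,\pi_0)$, $\optFNR_{\Sigma_n}(\alpha)\to0$ in probability. Yet for each efficient rule, $\epsilon>0$ and $\tau_n\to0$, with probability tending to one over $\Sigma_n$,
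\begin{align*}
\FDR\le\alpha\quad&\Longrightarrow\quad\FNR\ge\optFNR(\alpha)-\epsilon,\\
\Prob(\FDP>\alpha)\le\tau_n\quad&\Longrightarrow\quad\FNR\ge\optmFNR(\alpha)-\epsilon .
\end{align*}
Both curves are attained asymptotically by efficient rules.
\end{corollary}

In the proof, the directions in which $\Sigma$ has small variance reveal integer linear combinations of the labels. Most coordinates are split into blocks of constant size, and one combination acts as a hash of each block. The hash is slightly too short to identify the block, and then it says almost nothing about any single label. Information about a small fraction of the labels is enough to make it decodable. We supply that information in encrypted form, through noisy parities of other labels. The oracle breaks the encryption by exhaustive search. The main difficulty is to show that efficient rules cannot do so, although the measurements are integer sums and every bit involved, the key included, is also observed in Gaussian noise.

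The second theorem concerns the value of \eqref{eq:opt}.

\begin{theorem}[The optimal tradeoff cannot be evaluated]\label{thm:formula}
Under Assumption~\ref{as:lwe} there are two indistinguishable random correlation matrices $\Sigma$ and $\Sigma'$, with eigenvalues in $[1/(3n^2),1+o(1)]$, such that for every $\alpha\in(0,\pi_0)$,
\[
\optFNR_\Sigma(\alpha)\to0\qquad\text{and}\qquad
\optFNR_{\Sigma'}(\alpha)\to\optFNR(\alpha)\qquad\text{in probability}.
\]
In addition, $\E_\Sigma[\Gain_\Sigma(\delta)]\to0$ for every efficient rule.
\end{theorem}

Consequently, no efficient algorithm approximates \eqref{eq:opt} on this class of matrices within a fixed error smaller than $\optFNR(\alpha)/2$. By Proposition~\ref{prop:BH} below, that error is achieved asymptotically without looking at the matrix. The matrix $\Sigma$ here has no designed structure: with high probability its inverse is a diagonal matrix plus a Wishart matrix of rank $\Theta(n/\log n)$.

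The last result needs no assumption. It shows that the bound on $\sT$ in \eqref{eq:props} is the best possible.

\begin{proposition}\label{prop:T}
Every rule satisfies $\Gain_\Sigma(\delta)\le\sqrt{\sT(\Sigma)+n^{-1}\log(n+2)}$. If some rule has $\FDR+\FNR\le\epsilon\le1/2$, then $\sT(\Sigma)\ge\sH-\hb(\epsilon)$.
\end{proposition}

Thus the lower bounds of \cite{NW23} persist whenever $\sT(\Sigma)\to0$. This happens if $\|\Sigma\|\to1$ and the condition number stays bounded, since the eigenvalues average to one. So $\kappa_n\to\infty$ is necessary in Corollary~\ref{cor:exact}.

\subsection{Computational optimality of Benjamini--Hochberg}

Consider the oracle Benjamini--Hochberg (BH) procedure, which applies the rule of \cite{BH95} at level $\alpha/\pi_0$ to the $p$-values $1-\Phi(X_i)$. The following fact is standard; compare \cite{GW02,STS04}.

\begin{proposition}\label{prop:BH}
Let $\sup_n\|\Sigma_n\|<\infty$ and $\alpha\in(0,\pi_0)$. Then oracle BH has $\FDP\to\alpha$ and $\FNP\to\optmFNR(\alpha)$ in probability. A randomization between two fixed thresholds has $\FDR\to\alpha$ and $\FNR\to\optFNR(\alpha)$.
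\end{proposition}

For the matrices of Corollary~\ref{cor:exact}, oracle BH ignores $\Sigma$ and misses a constant fraction of the signals, while the Bayes rule misses almost none. Still, no efficient rule that controls the FDP with high probability does asymptotically better than oracle BH. A large distance from the Bayes benchmark therefore need not indicate that a better procedure can be found.

\subsection{Organization}

Section~\ref{sec:prelim} states the auxiliary lemmas. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:exact} and Theorem~\ref{thm:formula}. Section~\ref{sec:ext} treats linear regression and larger running times, and Section~\ref{sec:disc} discusses the scope of the results. The lemmas and the two propositions are proved in Appendix~\ref{app:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auxiliary definitions and lemmas}

\begin{lemma}\label{lmm:gain}
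There is a function $\psi$ with $\psi(0+)=0$, depending only on $\mu$ and $\pi_1$, such that the following holds for all $\alpha\in[0,1]$. Suppose that $\Gain_\Sigma(\delta)\le\epsilon<1$ and $n\ge\epsilon^{-2}$. If $\FDR\le\alpha$, then $\FNR\ge\optFNR(\alpha)-\psi(\epsilon)$. If $\Prob(\FDP>\alpha)\le\epsilon$, then $\FNR\ge\optmFNR(\alpha)-\psi(\epsilon)$.
\end{lemma}

Throughout, $X'\sim\calN(\mu\theta,I)$ is an observation with independent noise, and
\[
W_i=w(X_i'),\qquad \xi_i=1-\theta_i-W_i .
\]
Given $X'$ the labels are independent and the $\xi_i$ are centered. We write $P(t\mid x)$ for the posterior probability of a label vector $t$ given independent observations $x$.

\begin{lemma}\label{lmm:corr}
Let $\delta\in\{0,1\}^n$ be any random vector, $\mathcal I\subseteq[n]$, and $V_{\mathcal I}=\sum_{i\in\mathcal I}\delta_i(1-\theta_i)$. Then
\[
\E\big(\Lambda(R/n)-V_{\mathcal I}/n\big)_+
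\le\frac1n\E\Big|\sum_{i\in\mathcal I}\delta_i\xi_i\Big|
+\frac{n-|\mathcal I|}{n}+\frac1{\sqrt n}.
\]
\end{lemma}

\begin{lemma}\label{lmm:xor}
Fix $K\ge6$, $C$ and $\eta\in(0,1/2)$. Consider at most $CN$ equations in a uniform $s\in\{0,1\}^N$, where equation $j$ has $K_j\in[6,K]$ independent uniform indices and noise rate $\eta_j\in[\eta,1-\eta]$. Under Assumption~\ref{as:xor} they are indistinguishable from the same indices with uniform bits, uniformly over the choices of $K_j$ and $\eta_j$.
\end{lemma}

We also use two standard facts. The first is the Kolmogorov--Rogozin inequality \cite{Rog61}: if independent discrete variables have largest atoms $p_i$, the largest atom of their sum is $O\big((\sum_i(1-p_i))^{-1/2}\big)$. The second is that $\sum_iI(Z_i;Y\mid\mathcal G)\le I(Z_1,Z_2,\dots;Y\mid\mathcal G)$ when the $Z_i$ are independent given $\mathcal G$. We refer to this as superadditivity.

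\subsection{Correlation matrices from linear measurements}

For $A\in\mathbb R^{m\times n}$ of full row rank, with columns $A_i$, let $\lambda_i=A_i^\top(AA^\top)^{-1}A_i$ be the leverages.

\begin{lemma}\label{lmm:matrix}
Let $\sigma>0$ and suppose all $\lambda_i\le1/4$. There is a unique diagonal $D$ with $1-2\lambda_i\le D_{ii}\le1$ such that
\[
\Sigma(A,\sigma)\triangleq(D+\sigma^{-2}A^\top A)^{-1}
\]
has unit diagonal. It is computable in time polynomial in $n$, $\|A\|/\sigma$ and the number of digits. For this $\Sigma$, if $X^0\sim\calN(\mu\theta,D^{-1})$ and $Y\sim\calN(\mu A\theta,\sigma^2I)$ are independent given $\theta$, then $X=\Sigma(DX^0+\sigma^{-2}A^\top Y)$ follows \eqref{eq:model} and is sufficient for $\theta$.
\end{lemma}

Rules are given $(A,\sigma)$ as the description of $\Sigma$. Since $1\le D_{ii}^{-1}\le1+4\lambda_i$, the lemma has two consequences.
\begin{itemize}
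\item[(S)] From $(A,X',Y)$ one can efficiently simulate $X$, by first adding noise to $X'$.
\item[(O)] An oracle that sees $X$ can simulate $Y$ together with observations $x_i\sim\calN(\mu\theta_i,v_i)$, all independent given $\theta$, for any variances $v_i\ge1+4\lambda_i$.
\end{itemize}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Several ingredients come from earlier work: subset sums as universal hash functions \cite{IN96}, the all-or-nothing phenomenon \cite{GZ17,RXZ19}, the simulation of noisy leakage by random disclosure \cite{DDF14}, and stopping sets of sparse codes \cite{DPT02}.

Let $\epsilon\le1$. It suffices to prove the theorem with $O(\epsilon)$ in place of $\epsilon$, where the implied constants depend only on $\mu$ and $\pi_1$.

\paragraph{Step 1: the construction.}
Let $\sH_v$ be the conditional entropy of $\theta_1$ given an $\calN(\mu\theta_1,v)$ observation. Let $\sH_v^+$ be the conditional entropy when one is also given a copy of $\theta_1$ flipped independently with probability $\beta=\Phi(-\mu/\sqrt8)<1/2$. Both are continuous in $v$. Define the positive constants
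\[
g=\sH-\sH_1^+,\qquad \beta'=(1-2\beta)^2,\qquad p=2\,\E\min(W,1-W),
\]
and fix $\zeta\in(0,1/2)$ with $\hb(\zeta)\le g/8$ and $\zeta\sH\le g/8$. Choose the following constants in order; all but $\sigma$ and $\eta$ are integers.
\begin{enumerate}
\item[(P1)] $C\ge8/(\beta'^2\zeta\epsilon)$.
\item[(P2)] $K\ge6$ with $\Prob(\mathrm{Binom}(K,p/2)\le5)^{p/40}\le2^{-C-2}$.
\item[(P3)] $d\ge3$ and $\sigma>0$ with $K^2C/d+2\Phi(-\mu/(2\sigma))\le\beta'\zeta\epsilon^2/4$.
\item[(P4)] $\eta$ small and $L$ large, so that \eqref{eq:unsound} below holds and $v=1+4d^2/L$ satisfies $v\le1+\epsilon$ and $\sH^+_v\le\sH-7g/8$.
\item[(P5)] $J\ge\epsilon^{-1}\max\{L+2,\ \log(1+(K^2+2+4L)/\sigma^2)\}$.
\item[(P6)] $\ell$ large. Put $B=J\ell$ and $q=\lceil\exp(B\sH-\ell g/2)\rceil$.
\end{enumerate}
We write $o_\ell(1)$ for terms that vanish as $\ell\to\infty$ with the earlier constants fixed, and take $\ell$ so large that they are below $\epsilon$. The symbol $o(1)$ refers to $n\to\infty$.

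Let $N$ be the largest multiple of $\ell$ with $N+M(L+1+J)\le n$, where $M=CN$. Apart from $O(1)$ unused ones, the coordinates are divided into
\begin{itemize}
\item $N$ \emph{keys}, whose labels form a vector $s$;
\item for each of $M$ \emph{checks} $j$, one \emph{noise coordinate} with label $e_j$, and $L$ \emph{masks} whose labels sum to $m_j$;
\item the \emph{payload} $\mathcal I$, made of $M/\ell$ blocks of size $B$.
\end{itemize}
In each block, $\ell$ coordinates are called \emph{locked}. They are matched one-to-one with the checks, and $z_j$ is the label matched with check $j$. By (P5), $n-|\mathcal I|\le\epsilon n+O(1)$.

Each check has $K$ \emph{slots}, which point to independent uniform keys $i_{j1},\dots,i_{jK}$. Each payload coordinate has an independent uniform coefficient $c_i\in\{q,\dots,2q-1\}$. Let $\bar A$ be the integer matrix with one row per check and one per block, such that the entries of $\bar A\theta$ are, respectively,
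\begin{equation}\label{eq:rows}
\sum_{l=1}^Ks_{i_{jl}}+e_j+z_j+2m_j
\qquad\text{and}\qquad
h=\sum_{i\in\text{block}}c_i\theta_i .
\end{equation}
The parity of check $j$ is $y_j=\chi_j(s)\oplus e_j\oplus z_j$, where $\chi_j(s)=\bigoplus_ls_{i_{jl}}$. Two distinct label vectors of a block have the same hash $h$ with probability at most $1/q$ over the coefficients.

Delete every check row that contains a key to which more than $d$ slots point. Call the resulting matrix $A$, and set $\Sigma=\Sigma(A,\sigma)$.

\paragraph{Step 2: properties of $\Sigma$.}
Masks and unlocked payload coordinates occur in at most one row. Hence $AA^\top$ dominates the diagonal matrix with entries $4L$ for checks and $Bq^2/2$ for blocks. It follows that $\lambda_i\le8/B$ for unlocked payload coordinates and $\lambda_i\le d^2/L\le1/4$ for all coordinates. Lemma~\ref{lmm:matrix} applies, and $\Sigma\preceq D^{-1}\preceq vI$.

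The entries of $A$ and the numbers of nonzero entries in its rows and columns are bounded independently of $n$. This bounds the norm of $\Sigma^{-1}$ and the number of nonzero entries in its rows. Finally, there are at most $n/J$ checks and $n/B$ blocks. Since $D\preceq I$, Hadamard's inequality gives
\[
\sT(\Sigma)\le\frac1{2n}\log\det(I+\sigma^{-2}AA^\top)
\le\frac1{2J}\log\Big(1+\frac{K^2+2+4L}{\sigma^2}\Big)
+\frac1{2B}\log\Big(1+\frac{4Bq^2}{\sigma^2}\Big),
\]
which is at most $\sH+\epsilon+o_\ell(1)$.

\paragraph{Step 3: the oracle.}
By (O), the oracle has $Y$ and observations $x_i$, of variance $1+32/B$ on unlocked payload coordinates and $v\le2$ elsewhere. These variances do not depend on $A$. Raising the variance to $2$ and thresholding at $\mu/2$ gives guesses $\hat e_j$ and $\hat z_j$, whose errors are iid $\Bern(\beta)$ and independent of $(\theta,A)$.

Round $Y/\mu$ to integers, and let $\hat y_j$ be the resulting parity of check $j$, or zero if the row was deleted. By Markov's inequality a row is deleted with probability at most $K^2C/d$. So by (P3), with probability at least $1-\epsilon$,
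\begin{equation}\label{eq:corrupt}
\#\{j:\hat y_j\ne y_j\}<\beta'\zeta\epsilon M/4 .
\end{equation}
Let $\hat s$ minimize $\#\{j:\chi_j(s')\ne\hat y_j\oplus\hat e_j\oplus\hat z_j\}$ over $s'\in\{0,1\}^N$.

Condition on $s$ and the slots, and fix $s'$ with $\chi_j(s')\neq\chi_j(s)$ on $M'\ge\zeta\epsilon M$ checks. If $y_j$ is used in place of $\hat y_j$, the objective at $s'$ exceeds that at $s$ by a sum of $M'$ independent signs of mean $\beta'$. By Hoeffding's inequality and (P1), this sum exceeds $\beta'M'/2$ except with probability $e^{-\beta'^2M'/8}\le e^{-N}$. Under \eqref{eq:corrupt}, passing to $\hat y_j$ changes it by less than $\beta'\zeta\epsilon M/2$. A union bound over the $2^N$ vectors shows that, with probability $1-\epsilon-o(1)$ or more, \eqref{eq:corrupt} holds and $\chi_j(\hat s)\ne\chi_j(s)$ for at most $\zeta\epsilon M$ checks.

On that event the bits
\[
\hat u_j=\hat y_j\oplus\chi_j(\hat s)\oplus\hat e_j
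\qquad\text{and}\qquad
u_j=z_j\oplus e_j\oplus\hat e_j
\]
differ for at most $2\zeta\epsilon M$ checks. Hence in all but a fraction $2\epsilon$ of the blocks they differ in at most $\zeta\ell$ places. Note that $u_j$ is a copy of $z_j$ flipped with probability $\beta$, independently of the payload observations.

Now restrict $\theta,x,u,\hat u$ to one block. The variable $-\log P(\theta\mid x,u)$ is a sum of $B$ independent terms with bounded second moments. Its mean is
\[
(B-\ell)\sH_{1+32/B}+\ell\sH_v^+\le B\sH-\tfrac78\ell g+\ell\,o_\ell(1).
\]
So $P(\theta\mid x,u)\ge\exp(-B\sH+\frac{13}{16}\ell g)$ with probability $1-o_\ell(1)$. List all $t\in\{0,1\}^B$ for which $P(t\mid x,u')$ meets this bound for some $u'$ within Hamming distance $\zeta\ell$ of $\hat u$. The list has at most
\[
\exp\big(B\sH-\tfrac{13}{16}\ell g+\ell\,\hb(\zeta)\big)\le q\,e^{-3\ell g/16}
\]
elements. The pair formed by $\theta$ and the list is independent of the coefficients $c_i$. Thus, with probability $1-o_\ell(1)$, no element other than $\theta$ has the same hash as $\theta$.

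The oracle outputs a list element that matches the rounded hash, if there is one, and outputs zero everywhere else. By the preceding bounds and (P3), its number of errors $\mathcal E$ has mean $O(\epsilon)n$ for large $n$. With $n_1=\sum_i\theta_i$, either $\mathcal E\ge n_1/2$ or $R\ge n_1/2$, so $\FDP\le2\mathcal E/n_1$. Likewise $\FNP\le2\mathcal E/(n-n_1)$. Since $n_1/n\to\pi_1$ in probability, part (a) follows.

\paragraph{Step 4: isolating an XOR instance.}
Fix an efficient rule. By (S) it can be run from the view $\mathcal O=(\bar A,X',\bar A\theta)$. Since $V\ge V_{\mathcal I}$, its expected gain is at most $\E\Gamma$, where
\[
\Gamma=\big(\Lambda(R/n)-V_{\mathcal I}/n\big)_+\in[0,1]
\]
is efficiently computable from $(\mathcal O,\theta_{\mathcal I})$. We generate this pair by drawing $X'$ first and introducing two families of coins.

Declare key $i$ \emph{hidden} with probability $2\min(W_i,1-W_i)$. Give it a uniform label if it is hidden, and its more likely label otherwise. This reproduces the posterior, and the keys are hidden independently with probability $p$.

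Next, write the value of check $j$ as $y_j+2k_j$. By \eqref{eq:rows}, $k_j=m_j+r_j$, where the carry $r_j\in\{0,\dots,K\}$ is determined by the other labels in the row. Let $\nu_j$ be the probability mass function of $m_j$ given $X'$, and put
\[
\nu_j^*(k)=\min_{0\le r\le K}\nu_j(k-r),\qquad |\nu_j^*|=\sum_k\nu_j^*(k).
\]
Whatever the carry, the conditional law of $k_j$ dominates $\nu^*_j$. We may therefore toss a coin with success probability $|\nu_j^*|$, independently of the slots and the other labels given $X'$. On success we draw $k_j$ from $\nu_j^*/|\nu_j^*|$ without using the carry. On failure we draw it from the residual law. The mask labels themselves are not needed.

A sum of independent Bernoulli variables has a unimodal law, so
\[
1-|\nu_j^*|\le K\sum_k|\nu_j(k)-\nu_j(k-1)|=2K\max_k\nu_j(k).
\]
By the Kolmogorov--Rogozin inequality the mean of the right side vanishes as $L\to\infty$. Call check $j$ \emph{sound} if its coin succeeds and its noise coordinate $i$ has $W_i\in[\eta,1-\eta]$. For small $\eta$ and large $L$,
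\begin{equation}\label{eq:unsound}
\Prob(\text{check $j$ is not sound})\le\frac{p}{8KC}.
\end{equation}
The flags ``hidden'' and ``sound'' are mutually independent, and independent of the slots and the payload.

Let $U_0$ be the set of hidden keys that occur in no unsound check. By \eqref{eq:unsound}, $|U_0|\ge3pN/4$ with probability $1-o(1)$. Call a set of keys \emph{admissible} if every check has either no slot or at least six slots in it. Unions of admissible sets are admissible, so $U_0$ has a largest admissible subset $U$. A check is \emph{live} if it has a slot in $U$, and \emph{dead} otherwise. Live checks are sound. We claim that with probability $1-o(1)$,
\begin{equation}\label{eq:core}
|U|\ge pN/2\qquad\text{and fewer than $N$ checks are dead.}
\end{equation}

Consider the event that for some set of at least $pN/2$ keys, at least $pN/40$ checks have five or fewer slots in the set. By (P2) its probability is at most $2^N2^M2^{-(C+2)N}=2^{-N}$. Suppose it does not occur and $|U_0|\ge3pN/4$. Starting from $U_0$, repeatedly pick a check with one to five slots in the current set and remove the keys to which they point. No key of $U$ is ever removed, so the process ends at $U$. Each step removes at most five keys and leaves a new check without slots. After $\lceil pN/40\rceil$ steps at least $pN/2$ keys would remain, for large $N$, and the excluded event would occur. So the process stops earlier. Then $|U|\ge pN/2$ and fewer than $pN/40$ checks are dead, which proves \eqref{eq:core}.

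Now redirect the slots that point into $U$ to arbitrary keys of $U$. This does not change $U_0$, because unsound checks have no such slots. Nor does it change the number of slots that any check has in any superset of $U$. Hence it does not change $U$. Consequently, given the flags, $U$, the set of slots pointing into $U$, and the targets of all other slots, the targets inside $U$ are independent and uniform.

Condition on these data, and also on $X'$, $\theta_{\mathcal I}$, the coefficients $c_i$, the labels of the keys outside $U$, the values of the dead checks, and the $k_j$ of the live checks. The labels $s_U$ remain uniform. The $e_j$ of live checks remain independent, with means in $[\eta,1-\eta]$. What is left of $\mathcal O$ consists of the targets inside $U$ and the parities of the live checks. Up to known flips, this is an instance of Lemma~\ref{lmm:xor}. Under \eqref{eq:core} it has $|U|=\Theta(n)$ variables and at most $(2C/p)|U|$ equations.

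Define the \emph{ideal experiment} by replacing each live $y_j$ with an independent uniform bit. A test can hard-wire the conditioning, compute $\Gamma$, and accept with probability $\Gamma$. Lemma~\ref{lmm:xor} holds uniformly over circuits of a given polynomial size, since a circuit family may choose the best one at each input size. Therefore
\begin{equation}\label{eq:ideal}
\E\Gamma\le\E_{\rm ideal}\Gamma+o(1).
\end{equation}

\paragraph{Step 5: the ideal experiment.}
Let $\Xi$ collect the slots, all randomness attached to coordinates outside the payload, the replacement bits, and the randomness of the simulation and the rule. It determines the dead checks, and it is independent of the payload labels, observations and coefficients. Let $\mathcal G$ be generated by $\Xi$, $X'$, the coefficients, the hashes, and the $z_j$ of dead checks. In the ideal experiment $\delta$ is $\mathcal G$-measurable, and the labels of different blocks are independent given $\mathcal G$. The conditional variance of $\sum_{i\in\mathcal I}\delta_i\xi_i$ is thus at most $nB$, so
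\begin{equation}\label{eq:blocks}
\E_{\rm ideal}\Big|\sum_{i\in\mathcal I}\delta_i\xi_i\Big|
\le\sum_{i\in\mathcal I}\E\big|\E[\xi_i\mid\mathcal G]\big|+\sqrt{nB}.
\end{equation}

Condition on $\Xi$. For a block, let $F$ be the set of its coordinates matched with dead checks. Under \eqref{eq:core}, all but a fraction $1/(C\zeta)\le\epsilon$ of the blocks have $|F|\le\zeta\ell$. Fix such a block, with coefficient vector $c$. Split its remaining coordinates into a set $S$ of size $\lfloor\zeta\ell\rfloor$ and the rest $T$. Since $|T|\sH\ge B\sH-\ell g/4$, Chebyshev's inequality gives $P(\theta_T\mid X'_T)\le1/q$ with probability $1-o_\ell(1)$.

Let $\tilde h$ be the hash obtained after redrawing $\theta_T$ from $P(\cdot\mid X_T')$. By Jensen's inequality over $c$ and the collision bound of Step 1,
\begin{align*}
H(h\mid X',c,\theta_{F\cup S})
&=\E\big[-\log\Prob(\tilde h=h\mid X',\theta,c)\big]\\
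&\ge\E\big[-\log\big(P(\theta_T\mid X'_T)+1/q\big)\big]
\ge(1-o_\ell(1))\log q-\log2 .
\end{align*}
On the other hand $h$ takes at most $2Bq$ values, and $\log q\le J\sH\ell+1$. Hence
\[
I(\theta_S;h\mid X',c,\theta_F)\le\ell\,o_\ell(1).
\]
The coordinates outside $F$ are exchangeable. By superadditivity, $I(\theta_i;h\mid X',c,\theta_F)=o_\ell(1)$ for each of them. Pinsker's inequality then bounds their terms in \eqref{eq:blocks} by $o_\ell(1)$.

The sets $F$ contain at most $M\le\epsilon n$ coordinates in total, and the exceptional blocks contain at most $\epsilon n$. So \eqref{eq:blocks} is $O(\epsilon)n$ for large $n$. Lemma~\ref{lmm:corr} gives $\E_{\rm ideal}\Gamma=O(\epsilon)$, and \eqref{eq:ideal} proves part (b). \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

Apply Theorem~\ref{thm:main} with $\epsilon=1/k$, and call its constant $\kappa^{(k)}$. As in Step 4, part (b) is uniform over circuits of size $n^k$. Choose an increasing sequence $n_k$ such that, for $n\ge n_k$, we have $2\kappa^{(k)}\le\kappa_n$ and the expectations in (a) and (b) are at most $2/k$ for all such circuits. Use the $k$th construction when $n_k\le n<n_{k+1}$. The oracle's $\FDR+\FNR$ and the gain of any efficient rule then vanish in probability. Lemma~\ref{lmm:gain} gives the two implications. The rules of Proposition~\ref{prop:BH}, run at levels increasing slowly to $\alpha$, attain the two curves. \qed

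\subsection{Proof of Theorem~\ref{thm:formula}}

We use the lossy matrices of \cite{GKPV10}, which Micciancio and Peikert \cite{MP13} applied to modular knapsacks with binary inputs. We pass from modular to Gaussian matrices as in \cite{GVV22}. Symbols local to the previous proofs are reused.

Let $m=\lfloor\frac32\sH n/\log n\rfloor$ and $\sigma=n^{-1/2}$. Call $A\in\mathbb R^{m\times n}$ \emph{regular} if $\frac n2I\preceq AA^\top\preceq2nI$ and all $\|A_i\|^2\le2m$. Then $\lambda_i\le4m/n$. To a regular $A$ associate $\Sigma(A,\sigma)$, whose eigenvalues lie in $[1/(3n^2),1+16m/n]$. To any other $A$ associate $I$. The matrix $\Sigma$ of the theorem is associated with an $A$ having iid $\calN(0,1)$ entries, which is regular with probability $1-o(1)$.

\paragraph{The oracle for $\Sigma$.}
By (O) the oracle has $Y$ and observations $x$ of variance $1+16m/n$. The list $\{t:P(t\mid x)\ge e^{-5n\sH/4}\}$ has at most $e^{5n\sH/4}$ elements, does not depend on $A$, and contains $\theta$ with probability $1-o(1)$. Output an element with $\|Y-\mu At\|\le2\sigma\sqrt m$. With probability $1-o(1)$ the vector $\theta$ qualifies, and then the output satisfies $\|A(t-\theta)\|\le4\sigma\sqrt m/\mu$.

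Fix $\epsilon>0$. If $t$ is at Hamming distance $k\ge\epsilon n$ from $\theta$, then $A(t-\theta)\sim\calN(0,kI_m)$. The last event has probability $O(\sigma/\sqrt k)^m=e^{-3n\sH/2+o(n)}$. By a union bound the oracle makes $o(n)$ errors in probability. As in Step 3 above, $\optFNR_\Sigma(\alpha)\to0$ in probability.

\paragraph{The matrix $\Sigma'$.}
Let $r=\lceil\sqrt n\rceil$, let $q\in[r^8,2r^8]$ be prime, and let $\gamma=\log n$. Given $T\in\{0,\dots,q-1\}^{m\times n}$, draw $F$ with iid uniform entries in $[0,1)$. Then draw each $\gamma A_{ji}$ independently from $\calN(0,\gamma^2)$, conditioned to equal $(T_{ji}+F_{ji})/q$ modulo one. By Poisson summation, $\calN(0,\gamma^2)$ modulo one has density $1+O(e^{-2\pi^2\gamma^2})$. So for uniform $T$, the matrix $A$ is within total variation $o(1)$ of a standard Gaussian matrix.

Let $\Sigma'$ be associated with the matrix $A$ obtained from
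\[
T=S_1S_2+E\bmod q,
\]
where $S_1\in\mathbb Z_q^{m\times r}$ and $S_2\in\mathbb Z_q^{r\times n}$ are uniform and $E$ has iid rounded $\calN(0,r)$ entries. Replacing the rows one at a time, Assumption~\ref{as:lwe} shows that this $T$ is indistinguishable from a uniform matrix. So the two laws of $A$ are indistinguishable, and so are $\Sigma$ and $\Sigma'$. In particular the new $A$ is regular with probability $1-o(1)$.

Write $\gamma A=A^\circ+(E+F)/q$, so that $A^\circ=S_1S_2/q$ modulo one. Put $h=A^\circ\theta$ and $\mathcal M=(S_1,S_2,E,F,A)$. With probability $1-o(1)$ all $|E_{ji}|\le r$, and then $\|(E+F)\theta\|/q=O(n^{-2})=o(\sigma)$. So $Y$ is within total variation $o(1)$ of $\calN(\mu h/\gamma,\sigma^2I)$. By (S), it is enough to bound the gain of rules that see $(X',h,\mathcal M)$.

\paragraph{No rule gains under $\Sigma'$.}
Given $\mathcal M$, the fractional part of $h$ is determined by $S_2\theta\in\mathbb Z_q^r$. Each coordinate of $h$ has expected conditional variance $O(n\gamma^2)$. An integer variable of variance $v$ has entropy at most $\frac12\log(v+1)+O(1)$. Therefore
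\begin{equation}\label{eq:upper}
H(h\mid\mathcal M)\le r\log q+\frac m2\log(n\gamma^2)+O(m)=\tfrac34n\sH+o(n).
\end{equation}

Let $S$ consist of the first $2\lfloor n/16\rfloor$ coordinates. Obtain $\tilde\theta$ from $\theta$ by redrawing the other labels from their posterior given $X'$. Given $(S_1,S_2,E,F)$, the entries of $A^\circ$ are independent, with atoms at most $1/2$ for large $n$. Applying the Kolmogorov--Rogozin inequality to each row gives, for fixed $\epsilon>0$,
\[
\Prob(A^\circ\tilde\theta=h\mid X',\theta)
\le\Prob(\|\tilde\theta-\theta\|_1\le\epsilon n\mid X',\theta)
+O\big((\epsilon n)^{-1/2}\big)^m .
\]
The second term is $e^{-3n\sH/4+o(n)}$. For any $\lambda>0$ the first is at most
\[
e^{\lambda\epsilon n}\prod_{i\notin S}\big(P(\theta_i\mid X'_i)+e^{-\lambda}\big).
\]
Now $-\E\log(P(\theta_1\mid X_1')+e^{-\lambda})\uparrow\sH$ as $\lambda\to\infty$, and the product has at least $7n/8$ factors. Take $\lambda$ large and then $\epsilon$ small. By the law of large numbers, the first term is then at most $e^{-3n\sH/4}$ with probability $1-o(1)$. By Jensen's inequality over $\mathcal M$,
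\[
H(h\mid X',\theta_S,\mathcal M)
\ge\E\big[-\log\Prob(A^\circ\tilde\theta=h\mid X',\theta)\big]
\ge\tfrac34n\sH-o(n).
\]

Together with \eqref{eq:upper} this gives $I(\theta_S;h\mid X',\mathcal M)=o(n)$. Split $S$ into pairs. Superadditivity and the exchangeability of the columns give $I(\theta_1,\theta_2;h\mid X',\mathcal M)=o(1)$. Since $\E[\xi_1\xi_2\mid X',\mathcal M]=0$, Pinsker's inequality shows that every rule satisfies
\[
\E\Big(\sum_i\delta_i\xi_i\Big)^2
\le n+n^2\,\E\big|\E[\xi_1\xi_2\mid X',h,\mathcal M]\big|=o(n^2).
\]
By Lemma~\ref{lmm:corr} the expected gain is $o(1)$, uniformly over all rules, however they depend on the matrix. So $\sup_\delta\Gain_{\Sigma'}(\delta)\to0$ in probability. Lemma~\ref{lmm:gain} and Proposition~\ref{prop:BH} now give $\optFNR_{\Sigma'}(\alpha)\to\optFNR(\alpha)$.

Finally, a test that is given $A$ can draw $\theta$ and $X$, run an efficient rule, and accept with probability $(\Lambda(R/n)-V/n)_+$. So the expected gains of that rule under $\Sigma$ and $\Sigma'$ differ by $o(1)$. \qed

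\section{Extensions}\label{sec:ext}

\subsection{Linear regression}

The pair $(X^0,Y)$ of Lemma~\ref{lmm:matrix} is, after scaling, a linear regression with standard Gaussian noise. Its design stacks $\mu D^{1/2}$ on $\mu A/\sigma$, and its Gram matrix is $\mu^2\Sigma^{-1}$. Theorem~\ref{thm:main} therefore gives average-case hardness for a well-conditioned linear model with an iid prior and a constant signal-to-noise ratio.

\begin{corollary}\label{cor:reg}
Under Assumption~\ref{as:xor}, for every $\epsilon>0$ there are random designs with $O(n)$ rows, $O(1)$ nonzero entries in each row and column, and singular values in $[\mu(1+\epsilon)^{-1/2},O(1)]$, for which the following holds. The Bayes risk $\frac1n\E\|\hat\theta-\theta\|^2$ is at most $\epsilon+o(1)$. The risk of every efficient estimator is at least $\E[W(1-W)]-2\epsilon-o(1)$, where $\E[W(1-W)]$ is the Bayes risk of the design $\mu I$.
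\end{corollary}

\begin{proof}
The first claim holds because the fraction of misclassified labels is at most $\FDP+\FNP$. For the second, clip $\hat\theta$ to $[0,1]^n$, draw $t$ uniformly from $[0,1]$, and put $\delta_i=\mathbf 1\{\hat\theta_i>t\}$. The proof of Theorem~\ref{thm:main}(b) covers rules that see $(X^0,Y)$. Direct integration over $t$ gives
\[
\E\|\hat\theta-\theta\|^2=2\,\E\big[V+(1-t)(n\pi_1-R)\big].
\]
Replacing $V$ by $n\Lambda(R/n)$ increases the right side by at most $(2\epsilon+o(1))n$. Finally,
\[
\min_u\{\Lambda(u)+(1-t)(\pi_1-u)\}=\E\min\{tW,(1-t)(1-W)\},
\]
and the integral of this over $t$ is $\frac12\E[W(1-W)]$.
\end{proof}

\subsection{Exponential running time}

The reduction in Theorem~\ref{thm:main} has polynomial overhead and embeds an instance with $\Theta(n)$ variables. Suppose that Assumption~\ref{as:xor} holds against circuits of size $2^{cN}$, for some $c=c(C,\eta)>0$. The same proof then gives Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:reg} against circuits of size $2^{c'n}$, for some $c'>0$. Summing over all label vectors is in that case optimal up to the constant in the exponent.

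\section{Conclusions and Discussions}\label{sec:disc}

For independent data, the statistical limit of FDR control is also the computational one. Under Gaussian dependence the two can be as far apart as possible, even when the model is fully known and well conditioned. The tradeoff of Nie and Wu then reappears as the exact limit of efficient rules.

The two theorems are conditional on Assumptions~\ref{as:xor} and~\ref{as:lwe}. They rule out a general efficient procedure and a general efficiently computable formula. They do not rule out characterizations in terms of the full posterior, nor solutions for structured families such as stationary noise or hidden Markov labels. The matrices of Theorem~\ref{thm:main} are designed for the given $(\mu,\pi_1)$, and their condition number is a very large constant. The matrix $\Sigma$ of Theorem~\ref{thm:formula} is unstructured, but its condition number grows with $n$.

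Two questions remain. The first is whether Theorem~\ref{thm:formula} holds with a bounded condition number. The second is to find, for given $\mu$ and $\pi_1$, the smallest condition number at which a gap appears.

\appendix

\section{Proofs of auxiliary results}\label{app:aux}

\subsection{Proof of Proposition~\ref{prop:T}}

Let $P$ and $Q$ be the laws of $(\theta,X,\delta)$ under $\Sigma$ and $I$, with the same rule. Since $\operatorname{tr}\Sigma=n$, the Kullback--Leibler divergence of $P$ from $Q$ is $n\sT(\Sigma)$. Put $\Delta=(\Lambda(R/n)-V/n)_+$ and
\[
Z_t=tR-V-n\E(t-W)_+,\qquad t\in[0,1].
\]
Then $n\Lambda(R/n)-V=Z_t$ at $t=G^{-1}(R/n)$, which takes at most $n+1$ values. Under $Q$ we may identify $X$ with $X'$, and
\[
Z_t\le\sum_i\big[(t-W_i)_+-\E(t-W)_+\big]-\sum_i\delta_i\xi_i .
\]
Hoeffding's lemma, applied first given $(X,\delta)$ and then to $X$, gives $\E_Qe^{\lambda Z_t}\le e^{n\lambda^2/4}$ for $\lambda>0$. Hence $\E_Qe^{\lambda n\Delta}\le(n+2)e^{n\lambda^2/4}$. The Donsker--Varadhan inequality yields
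\[
\E_P\Delta\le\frac{\sT(\Sigma)+n^{-1}\log(n+2)}{\lambda}+\frac\lambda4 ,
\]
and optimizing over $\lambda$ proves the first claim.

Subadditivity of differential entropy gives $I(\theta;X)\le nI(\theta_1;X_1)+n\sT(\Sigma)$, that is, $H(\theta\mid X)\ge n(\sH-\sT(\Sigma))$. A rule with $\FDR+\FNR\le\epsilon$ misclassifies at most $\epsilon n$ labels on average, so $H(\theta\mid X)\le n\hb(\epsilon)$ by Fano's inequality. \qed

\subsection{Proof of Proposition~\ref{prop:BH}}

The maximal correlation of a Gaussian pair is the absolute value of its correlation. So given $\theta$, the indicators of $\{X_i\le x\}$ and $\{X_j\le x\}$ have covariance at most $|\Sigma_{ij}|$. Also $\sum_{i,j}|\Sigma_{ij}|\le n^{3/2}\|\Sigma\|$. By Chebyshev's inequality and monotonicity, the empirical distribution functions of the null and non-null statistics converge uniformly in probability.

Thus a fixed threshold with marginal rejection probability $u$ has $(\FDP,\FNP)\to(a(u),b(u))$. Each point of the graph of $\optFNR$ over $[0,\pi_0]$ is a mixture of two such points. The limiting distribution function $F$ of the $p$-values is strictly concave, with $F(t)/t\to\infty$ as $t\downarrow0$. So the BH threshold converges to the unique root of $\pi_0t/F(t)=\alpha$, which corresponds to $a(u)=\alpha$. \qed

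\subsection{Proof of Lemma~\ref{lmm:gain}}

Let $U=R/n$, $\Delta=(\Lambda(U)-V/n)_+$, $\bar\theta=\frac1n\sum_i\theta_i$ and $\tau=\epsilon^{1/3}$. The number of missed signals is $n\bar\theta-R+V$. Treating the cases $U<\tau$ and $U>1-\tau$ by monotonicity, we get
\[
a(U)\le\FDP+a(\tau)+\frac\Delta\tau,\qquad
b(U)\le\FNP+b(1-\tau)+\frac{\Delta+|\bar\theta-\pi_1|}{\tau}.
\]
In particular $\FNR\ge\E b(U)-b(1-\tau)-2\tau^2$. Recall that $b(U)=\optmFNR(a(U))\ge\optFNR(a(U))$. If $\FDR\le\alpha$, Jensen's inequality gives
\[
\E b(U)\ge\optFNR(\alpha+a(\tau)+\tau^2).
\]
If $\Prob(\FDP>\alpha)\le\epsilon$, then $\Prob(\Delta>\tau^2)\le\tau$ gives
\[
\E b(U)\ge\optmFNR(\alpha+a(\tau)+\tau)-\epsilon-\tau .
\]
Both curves are uniformly continuous and $a(0+)=b(1-)=0$, which proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lmm:corr}}

We have $V_{\mathcal I}\ge\sum_{i=1}^n\delta_iW_i-(n-|\mathcal I|)-|\sum_{i\in\mathcal I}\delta_i\xi_i|$. If $G_n$ is the empirical distribution function of the $W_i$, then
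\[
\frac1n\sum_{i=1}^n\delta_iW_i\ge\int_0^{R/n}G_n^{-1}(t)\,dt
\ge\Lambda(R/n)-\int_0^1|G_n(t)-G(t)|\,dt .
\]
The last integral has mean at most $n^{-1/2}$. \qed

\subsection{Proof of Lemma~\ref{lmm:xor}}

Start from $O(N)$ equations of Assumption~\ref{as:xor} with noise rate $\eta/K$. As in \cite{BKW03}, adding two equations with the same first index cancels that variable. Any $2k+N$ equations contain $k$ disjoint such pairs. The pairing depends only on the first indices, so each pair yields an equation with four independent uniform indices.

Every integer $K_j\ge6$ is a sum of threes and fours. Adding unused equations with three or four indices thus gives one with $K_j$ indices. It involves at most $K$ original equations, so its noise rate is at most $\eta$. An independent flip raises the rate to any prescribed $\eta_j\in[\eta,1-\eta]$. This map is efficient, and it sends independent uniform bits to independent uniform bits. \qed

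\subsection{Proof of Lemma~\ref{lmm:matrix}}

Let $D$ range over the box in the statement, and put $\Sigma_D=(D+\sigma^{-2}A^\top A)^{-1}$. The Woodbury identity gives $D_{ii}(\Sigma_D)_{ii}=1-\phi_i(D)$, where
\[
\phi_i(D)=D_{ii}^{-1}A_i^\top(\sigma^2I+AD^{-1}A^\top)^{-1}A_i\in[0,2\lambda_i].
\]
The bound uses $AD^{-1}A^\top\succeq AA^\top$ and $D_{ii}\ge1/2$. By Brouwer's theorem some $D$ satisfies $D_{ii}=1-\phi_i(D)$ for all $i$, and then $\Sigma_D$ has unit diagonal.

This $D$ is a stationary point of $\log\det(D+\sigma^{-2}A^\top A)-\operatorname{tr}D$. The Hessian is minus the entrywise square of $\Sigma_D$, so on the box its eigenvalues lie in $[-4,-(1+\|A\|^2/\sigma^2)^{-2}]$. Hence $D$ is unique, and projected gradient ascent finds it in the stated time.

Finally, $\Sigma(DX^0+\sigma^{-2}A^\top Y)$ is Gaussian given $\theta$, with mean $\mu\theta$ and covariance $\Sigma$. It is sufficient by the factorization criterion. \qed

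\end{document}
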